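\documentclass[11pt,reqno]{amsart}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\bY{{\boldsymbol{Y}}}
\def\bW{{\boldsymbol{W}}}
\def\btheta{{\boldsymbol{\theta}}}
\def\bbE{{\mathbb{E}}}
\def\bbN{{\mathbb{N}}}
\def\bbR{{\mathbb{R}}}
\def\cN{{\mathcal{N}}}
\def\cZ{{\mathcal{Z}}}
\def\amp{{\mathsf{AMP}}}
\def\MMSE{{\mathsf{MMSE}}}

\title[AMP and Low-Deg by induction on the degree]{A Short Proof of the Equivalence between Approximate Message Passing and Low-Degree Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that polynomials of growing degree do not outperform Bayes approximate message passing (AMP) at estimating $\btheta$ from
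\[
    \bY=\frac1{\sqrt n}\btheta\btheta^{\top}+\bW,
\]
where $\bW$ is symmetric Gaussian noise and $\btheta$ has i.i.d.\ sub-Gaussian coordinates with nonzero mean. Li~\cite{Li26} proved an explicit finite-dimensional lower bound for this problem, which is effective for degree $D=o(n^{1/60})$. We recover that bound in full, with a smaller error term. For a fixed prior our bound is effective for $D=o(n^{1/3})$, whether or not the AMP fixed point is strictly stable.

The proof is one induction on the degree. It compares the derivatives of an estimator in the signal with the derivatives of its weighted Hermite norm in the weights. Both satisfy the same chain rule, so Cauchy--Schwarz closes the induction. No dual certificate is constructed and no graphs are counted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

In many high-dimensional estimation problems, the best known efficient algorithms are less accurate than the posterior mean. Evidence that such a gap is real usually takes the form of a lower bound for a restricted class of algorithms. Two classes are prominent. Approximate message passing (AMP) consists of iterative methods whose error can be computed exactly by state evolution~\cite{DMM09,BM11}. Low-degree polynomials (Low-Deg) form a much larger class, for which exact errors are harder to find~\cite{SW22,Wei25}. This paper concerns the theorem that the two classes have the same limiting error in rank-one matrix estimation.

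The data are the entries $(\bY_{ij})_{i\le j}$ of the symmetric matrix
\begin{equation}\label{eq:model}
    \bY=\frac1{\sqrt n}\btheta\btheta^{\top}+\bW .
\end{equation}
The variables $(\bW_{ij})_{1\le i\le j\le n}$ are i.i.d.\ $\cN(0,1)$. Independently of them, $\btheta_1,\dots,\btheta_n$ are i.i.d.\ copies of $\Theta\sim\pi_\Theta$. We write $m_2=\bbE[\Theta^2]$ and assume that
\[
    \bbE[\Theta]\neq0,\qquad K:=\max\Big\{1,\ \sup_{p\ge2}\frac{\|\Theta\|_p}{\sqrt p}\Big\}<\infty .
\]
Let $Z\sim\cN(0,1)$ be independent of $\Theta$, let $I$ denote mutual information, and put
\begin{equation}\label{eq:qamp}
    \Psi(q)=\frac{q^2}4-\frac{m_2q}2+I(\Theta;\sqrt q\,\Theta+Z),\qquad
    q_\amp=\inf\{q\ge0:\Psi'(q)=0,\ \Psi''(q)\ge0\}.
\end{equation}
The mean-square error per coordinate of Bayes AMP tends to $m_2-q_\amp$ when first $n$ and then the number of iterations tend to infinity~\cite{MV21,MW25}. It is to be compared with
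\[
    \MMSE_{\le D}=\inf_{\widehat\btheta}\frac1n\bbE\big[\|\widehat\btheta(\bY)-\btheta\|_2^2\big],
\]
where each coordinate of $\widehat\btheta$ ranges over real polynomials of degree at most $D$.

Montanari and Wein~\cite{MW25} showed that $\lim_{D\to\infty}\lim_{n\to\infty}\MMSE_{\le D}=m_2-q_\amp$, where the inner limit may be read as either $\liminf$ or $\limsup$. Li~\cite[Theorem~1.2]{Li26} then allowed the degree to grow. He proved that for all $n,D\ge1$ and $C_0\ge60$,
\begin{equation}\label{eq:Li}
    \MMSE_{\le D}\ge m_2-q_\amp-\sum_{g=1}^D\left(\frac{[2C_0K(D+1)]^{C_0}}n\right)^g .
\end{equation}
His proof bounds the MMSE by a sum of conditional joint cumulants indexed by multigraphs. It then removes pendant trees, expands the cumulant of each remaining core over partitions, and counts the cores. More recently, Fu, Jones, Sohn and Wein~\cite{FJSW26} proved the asymptotic lower bound for $D=o(n)$ when $\Psi''(q_\amp)>0$, and for $D=o(n^{1/5})$ otherwise. They also treat mean-zero priors. Their proof builds a dual certificate, in the sense of~\cite{SW25}, from a recursive expansion over graph exploration histories.

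We give a direct proof of the following form of \eqref{eq:Li}.

\begin{thm}\label{thm:main}
Let $n,D\ge1$ be integers and put $r=\max\{q_\amp,(10KD)^{-8}\}$. Then
\begin{equation}\label{eq:main}
    \MMSE_{\le D}\ \ge\ m_2-q_\amp-\frac{(10K)^6D^3}{r^2\,n}\ \ge\ m_2-q_\amp-\frac{(10KD)^{22}}n .
\end{equation}
In particular, \eqref{eq:Li} holds for every $C_0\ge22$. Moreover, if $\pi_\Theta$ is fixed and $D(n)=o(n^{1/3})$, then
\[
    \liminf_{n\to\infty}\MMSE_{\le D(n)}\ge m_2-q_\amp .
\]
\end{thm}

Only the first inequality in \eqref{eq:main} needs proof. The second follows from $r\ge(10KD)^{-8}$, and its error term is at most the $g=1$ term of \eqref{eq:Li}. The last assertion follows from $r\ge q_\amp>0$. With the upper bound of~\cite{MW25}, we get $\MMSE_{\le D(n)}\to m_2-q_\amp$ whenever $D(n)\to\infty$ and $D(n)=o(n^{1/3})$.

\begin{rmk}[Range of degrees]
When $\Psi''(q_\amp)>0$, the range $o(n)$ of~\cite{FJSW26} is larger than ours. When $\Psi''(q_\amp)=0$, Theorem~\ref{thm:main} extends their range from $o(n^{1/5})$ to $o(n^{1/3})$ for priors with nonzero mean.
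\end{rmk}

\begin{rmk}[Priors with finite moments]
The proof uses $\|\Theta\|_p\le K\sqrt p$ only for $2\le p\le8D+4$. Hence \eqref{eq:main} holds for every prior with nonzero mean and all moments finite, if the supremum defining $K$ is restricted to these $p$.
\end{rmk}

Several ingredients of the proof are borrowed. Expanding the estimator in Hermite polynomials of the noise comes from~\cite{SW22,SW25}. From~\cite{Li26} we take the scalar channel at the AMP fixed point, the averaged derivatives of its posterior mean together with their Hermite bound, and the excess of a multigraph as a measure of error. Lemma~\ref{lem:scalar}(1) is the classical cumulant expansion~\cite{Bar86,KKP96} applied to the posterior, and is a one-variable case of the conditional identity in~\cite{Li26}. Iterating our recursion \eqref{eq:rec-L} would give a sum over exploration histories, in the spirit of~\cite{FJSW26}. The new step is to pair that recursion with a second one, \eqref{eq:rec-Q}, for the norm of the estimator. This lets us apply each recursion once and then invoke the induction hypothesis, so that there is no expansion to estimate.

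\section{Proof overview}\label{sec:overview}

In this section we state three lemmas and deduce Theorem~\ref{thm:main} from them. Write $q=q_\amp$ and $H=q\Theta+\sqrt q\,Z$, and let $\eta(h)=\bbE[\Theta\mid H=h]$. All that we need about $q$ is
\begin{equation}\label{eq:fixed}
    q>0,\qquad \bbE[\eta(H)^2]=q
\end{equation}
(Lemma~\ref{lem:fixed}). In particular $q\le m_2\le2K^2$, so $q\le r\le2K^2$. Fix $n$ and $D$, and set
\begin{equation}\label{eq:constants}
    s=\frac r{110K^4D},\qquad \zeta=\frac{24D^2}{nrs}=\frac{2640K^4D^3}{r^2n}.
\end{equation}

The first lemma trades multiplication by a coordinate of the signal for derivatives in that coordinate. Parts~(2) and~(3) measure the price of this trade.

\begin{lem}\label{lem:scalar}
The variables $a_\ell(\Theta)=\bbE[\eta^{(\ell)}(H)\mid\Theta]$, $\ell\ge0$, have finite moments of all orders, and the following hold.
\begin{enumerate}
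    \item[(1)] $\displaystyle\bbE[\Theta p(\Theta)]=\sum_{\ell\ge0}\frac1{\ell!}\bbE[a_\ell(\Theta)p^{(\ell)}(\Theta)]$ for every polynomial $p$.
    \item[(2)] $\displaystyle\sum_{\ell\ge0}\frac{q^\ell}{\ell!}\bbE[a_\ell(\Theta)^2]=q$.
    \item[(3)] $\displaystyle\sum_{\ell=0}^{2D}\frac{r^\ell}{\ell!}\bbE\Big[a_\ell(\Theta)^2\Big(1+\frac{s\Theta^2}D\Big)^D\Big]\le\Big(1+\frac2D\Big)r$.
\end{enumerate}
\end{lem}

Now let $f$ be a polynomial of degree at most $D$ in the variables $y_{ij}=y_{ji}$. Write $f_{ij}=\partial f/\partial y_{ij}$ and $\kappa_{ij}=1+\mathbf 1_{\{i=j\}}$. By \eqref{eq:model}, $f(\bY)$ is a polynomial in $(\btheta,\bW)$ of degree at most $2\deg f$ in $\btheta$. Differentiating it with $\bW$ fixed gives
\begin{equation}\label{eq:chain}
    \partial_{\theta_v}f(\bY)=\frac1{\sqrt n}\sum_{j=1}^n\kappa_{vj}\,\btheta_j\,f_{vj}(\bY).
\end{equation}
For a multi-index $\alpha=(\alpha_{ij})_{i\le j}$, put $\alpha_{ji}=\alpha_{ij}$, $|\alpha|=\sum_{i\le j}\alpha_{ij}$ and $\alpha!=\prod_{i\le j}\alpha_{ij}!$. Let $\alpha-vj$ be $\alpha$ with the entry $\alpha_{vj}$ lowered by one. Define
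\[
    \beta_\alpha(f)=\frac1{\alpha!}\,\bbE\big[(\partial_y^\alpha f)(\bY)\mid\btheta\big]^2 ,
\]
which vanishes for $|\alpha|>D$. By Parseval's identity (Lemma~\ref{lem:parseval}) and by the definition, respectively,
\begin{equation}\label{eq:beta}
    \sum_\alpha\beta_\alpha(f)=\bbE[f(\bY)^2\mid\btheta],\qquad\quad
    \alpha_{vj}\,\beta_\alpha(f)=\beta_{\alpha-vj}(f_{vj})\quad\text{if }\alpha_{vj}\ge1 .
\end{equation}

Here is the idea of the proof. Consider the polynomial $N(f;t)=\sum_\alpha\beta_\alpha(f)\prod_{i\le j}(t_it_j)^{\alpha_{ij}}$ in $t\in\bbR^n$. By \eqref{eq:beta}, it equals $\bbE[f(\bY)^2\mid\btheta]$ at $t=(1,\dots,1)$, and
\[
    \partial_{t_v}N(f;t)=\sum_{j=1}^n\kappa_{vj}\,t_j\,N(f_{vj};t).
\]
This is \eqref{eq:chain} with $t$ in place of $\btheta$. Lemma~\ref{lem:scalar}(1) also has a counterpart for $t$, namely Taylor's formula $p(1)=\sum_\ell p^{(\ell)}(0)/\ell!$. We therefore try to bound squared $\btheta$-derivatives of $f$ by the matching $t$-derivatives of $N$, keeping track of the set $S$ of coordinates that have already been expanded.

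There is one mismatch: for $j\in S$ we have set $t_j=0$, whereas $\btheta_j$ need not vanish. Shifting every $t_j$ by a constant would repair this, but would spoil the leading constant $q$. We use instead a shift proportional to the excess of $\alpha$. For $S\subseteq[n]$ put
\[
    \deg_\alpha(i)=\sum_{j=1}^n\kappa_{ij}\alpha_{ij},\qquad g_S(\alpha)=|\alpha|-\#\{i\notin S:\deg_\alpha(i)>0\},
\]
and, with $g=g_S(\alpha)$, define
\begin{equation}\label{eq:weights}
    w_S(\alpha;t)=\mathbf 1_{\{g\ge0\}}\,3^{-g}\prod_{i=1}^n\Big(t_i+\frac g{2D}\Big)^{\deg_\alpha(i)},\qquad
    N_S(f;t)=\sum_\alpha w_S(\alpha;t)\,\beta_\alpha(f).
\end{equation}
These are polynomials in $t$ with nonnegative coefficients, and $w_S(0;t)=1$. If $|\alpha|\le D$ and $g\ge0$, then $3^{-g}(1+\frac g{2D})^{2|\alpha|}\le(e/3)^g\le1$. Hence
\begin{equation}\label{eq:N-one}
    N_S(f;1,\dots,1)\le\bbE[f(\bY)^2\mid\btheta].
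\end{equation}

Write $\bbE_S=\bbE[\,\cdot\mid(\btheta_i)_{i\in S}]$ and $S+j=S\cup\{j\}$. Let $\delta_j$ be the $j$th unit vector, and let $t^S$ be the indicator vector of $[n]\setminus S$. For $k\in\bbN_0^n$ supported on $S$, with $|k|=\sum_ik_i$, the two quantities to be compared are
\[
    L_S^k(f)=\bbE_S\big[\partial_\theta^kf(\bY)\big],\qquad Q_S^k(f)=\bbE_S\big[(\partial_t^kN_S)(f;t^S)\big]\ge0 .
\]
They satisfy parallel recursions, in which the degree of $f$ drops by one.

\begin{lem}\label{lem:recursions}
Let $\deg f\le D$, let $v\in S$, and let $k$ be supported on $S$. With terms carrying a factor $k_j=0$ omitted,
\begin{align}
    \sqrt n\,L_S^{k+\delta_v}(f)
    &=\sum_{j\notin S}\sum_{\ell=0}^{2D}\frac{\bbE_S\big[a_\ell(\btheta_j)L_{S+j}^{k+\ell\delta_j}(f_{vj})\big]}{\ell!}
      +\sum_{j\in S}\kappa_{vj}\Big(\btheta_jL_S^k(f_{vj})+k_jL_S^{k-\delta_j}(f_{vj})\Big),\label{eq:rec-L}\\
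    Q_S^{k+\delta_v}(f)
    &\ge\sum_{j\notin S}\sum_{\ell=0}^{2D}\frac{\bbE_S\big[Q_{S+j}^{k+\ell\delta_j}(f_{vj})\big]}{\ell!}
      +\sum_{j\in S}\frac{\kappa_{vj}}3\Big(\frac{Q_S^k(f_{vj})}{2D}+k_jQ_S^{k-\delta_j}(f_{vj})\Big).\label{eq:rec-Q}
\end{align}
\end{lem}

The comparison will hold up to the factor
\[
    \Phi_S(m,d)=q^m+\zeta r^m\Lambda_S^{\,d},\qquad\text{where}\quad\Lambda_S=1+\frac1D\Big(3+s\sum_{j\in S}\btheta_j^2\Big).
\]
The first term charges $q$ for each derivative. The second is of order $1/n$ and will absorb the sums over $j\in S$. It uses $r$ rather than $q$ so that the bound does not deteriorate when $q$ is very small. For $j\notin S$ we have $\Lambda_{S+j}\le\Lambda_S(1+s\btheta_j^2/D)$. Thus parts~(2) and~(3) of Lemma~\ref{lem:scalar} give, for $j\notin S$, $m\ge0$ and $0\le d\le D$,
\begin{equation}\label{eq:fresh}
    \sum_{\ell=0}^{2D}\frac1{\ell!}\,\bbE_S\big[a_\ell(\btheta_j)^2\,\Phi_{S+j}(m+\ell,d)\big]\le q^{m+1}+\Big(1+\frac2D\Big)\zeta r^{m+1}\Lambda_S^{\,d}.
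\end{equation}

\begin{lem}\label{lem:comparison}
Suppose $\zeta\le1$. If $0\le d\le D$, $\deg f\le d$, and $k$ is supported on $S\subseteq[n]$, then almost surely
\[
    L_S^k(f)^2\le\Phi_S(|k|,d)\,Q_S^k(f).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\deg f\le D$ and $c=q+122K^2\zeta$. We claim that
\begin{equation}\label{eq:corr}
    \bbE[\btheta_1f(\bY)]^2\le c\,\bbE[f(\bY)^2].
\end{equation}
If $\zeta>1$, then $c\ge m_2$ and the claim is Cauchy--Schwarz. Suppose $\zeta\le1$. Applying Lemma~\ref{lem:scalar}(1) to $\btheta_1$, with $\bW$ and the other coordinates fixed, gives
\[
    \bbE[\btheta_1f(\bY)]=\sum_{\ell=0}^{2D}\frac1{\ell!}\,\bbE\big[a_\ell(\btheta_1)L_{\{1\}}^{\ell\delta_1}(f)\big].
\]
By Lemma~\ref{lem:comparison} and Cauchy--Schwarz,
\[
    \bbE[\btheta_1f(\bY)]^2\le\bigg(\sum_{\ell=0}^{2D}\frac1{\ell!}\bbE\big[a_\ell(\btheta_1)^2\Phi_{\{1\}}(\ell,D)\big]\bigg)\bigg(\sum_{\ell\ge0}\frac1{\ell!}\bbE\big[Q_{\{1\}}^{\ell\delta_1}(f)\big]\bigg).
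\]
By \eqref{eq:fresh} with $S=\varnothing$ and $m=0$, the first factor is at most $q+3e^3\zeta r\le c$. By Taylor's formula in $t_1$, the second factor equals $\bbE[N_{\{1\}}(f;1,\dots,1)]$, which is at most $\bbE[f(\bY)^2]$ by \eqref{eq:N-one}. This proves \eqref{eq:corr}.

Writing $x^2=\bbE[f(\bY)^2]$ with $x\ge0$, we obtain $\bbE[(f(\bY)-\btheta_1)^2]\ge m_2-2\sqrt c\,x+x^2\ge m_2-c$. The same bound holds for every coordinate by symmetry. Since $122\cdot2640<10^6$, the first inequality in \eqref{eq:main} follows from \eqref{eq:constants}.
\end{proof}

\section{Expanding one coordinate via the scalar channel}

This section proves Lemma~\ref{lem:scalar}.

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
The function $\cZ(h)=\bbE[e^{h\Theta-q\Theta^2/2}]$ is smooth and positive because $q>0$. By Bayes' formula, $\bbE[\Theta^m\mid H]=\cZ^{(m)}(H)/\cZ(H)$, and in particular $\cZ'=\eta\cZ$. Differentiating this identity $m$ times gives
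\begin{equation}\label{eq:leibniz}
    \bbE[\Theta^{m+1}\mid H]=\sum_{\ell=0}^m\binom m\ell\eta^{(\ell)}(H)\,\bbE[\Theta^{m-\ell}\mid H].
\end{equation}
Let $\mu_m=\bbE[|\Theta|^m\mid H]$, so that $\mu_i\mu_j\le\mu_{i+j}$ by H\"older's inequality. Solving \eqref{eq:leibniz} for $\eta^{(m)}(H)$ and using $\binom m\ell\ell!\le m!$, we get by induction on $m$ that
\begin{equation}\label{eq:eta-bound}
    |\eta^{(m)}(H)|\le m!\,\mu_{m+1}\Big(1+\sum_{\ell<m}2^\ell\Big)=2^mm!\,\mu_{m+1}.
\end{equation}
Hence $\eta^{(m)}(H)$ and $a_m(\Theta)$ have finite moments of all orders.

(1) The expectation of $\eta^{(\ell)}(H)\,\bbE[\Theta^{m-\ell}\mid H]$ is $\bbE[\eta^{(\ell)}(H)\Theta^{m-\ell}]=\bbE[a_\ell(\Theta)\Theta^{m-\ell}]$. So taking expectations in \eqref{eq:leibniz} proves~(1) for $p(x)=x^m$, and linearity gives the general case.

(2) By \eqref{eq:eta-bound} and Fubini's theorem, Lemma~\ref{lem:parseval} applies to $z\mapsto\eta(qx+\sqrt q\,z)$ for $\pi_\Theta$-almost every $x$. It gives
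\begin{equation}\label{eq:bessel}
    \sum_{\ell\ge0}\frac{q^\ell}{\ell!}\,a_\ell(\Theta)^2=\bbE[\eta(H)^2\mid\Theta].
\end{equation}
Now take expectations and use \eqref{eq:fixed}.

(3) Put $A=\sum_{\ell=0}^{2D}r^\ell a_\ell(\Theta)^2/\ell!$. We first check that
\begin{equation}\label{eq:A}
    \bbE[A]\le\Big(1+\frac1D\Big)r,\qquad\|A\|_2\le5K^2 .
\end{equation}
If $r=q$, both bounds follow from \eqref{eq:bessel}, since $\|\eta(H)\|_4^2\le\|\Theta\|_4^2\le4K^2$. Otherwise $r=R^{-4}>q$, where $R=(10KD)^2$. For $\ell\le2D$, \eqref{eq:eta-bound} and conditional Jensen give
\[
    \frac{\|a_\ell(\Theta)^2\|_2}{\ell!}\le4^\ell\ell!\,\|\Theta\|_{4\ell+4}^{2\ell+2}\le(8D)^\ell(12K^2D)^{\ell+1}\le R^{\ell+1}.
\]
By part~(2), the terms $\ell=0,1$ contribute at most $(r/q)\,q=r$ to $\bbE[A]$. The others contribute at most $\sum_{\ell\ge2}R^{\ell+1}r^\ell\le2R^3r^2\le r/D$. Likewise $\|A\|_2\le\|a_0(\Theta)\|_4^2+\sum_{\ell\ge1}R^{\ell+1}r^\ell\le4K^2+1$. This proves \eqref{eq:A}.

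Next, $r\le2K^2$ implies $4eK^2s\le1/2$. The binomial theorem and $b^b\le e^bb!$ then give
\[
    \Big\|\Big(1+\frac{s\Theta^2}D\Big)^D-1\Big\|_2\le\sum_{b=1}^D\frac{s^b}{b!}\|\Theta\|_{4b}^{2b}\le\sum_{b\ge1}(4eK^2s)^b\le22K^2s .
\]
By Cauchy--Schwarz and \eqref{eq:A}, the left side of~(3) is at most $\bbE[A]+110K^4s\le(1+2/D)r$.
\end{proof}

\section{The two recursions}

This section proves Lemma~\ref{lem:recursions}.

\begin{proof}[Proof of Lemma~\ref{lem:recursions}]
Applying $\partial_\theta^k$ to \eqref{eq:chain} gives
\[
    \sqrt n\,\partial_\theta^{k+\delta_v}f(\bY)=\sum_{j=1}^n\kappa_{vj}\Big(\btheta_j\,\partial_\theta^kf_{vj}(\bY)+k_j\,\partial_\theta^{k-\delta_j}f_{vj}(\bY)\Big).
\]
Take $\bbE_S$. The terms with $j\in S$ form the second sum in \eqref{eq:rec-L}. For $j\notin S$ we have $k_j=0$ and $\kappa_{vj}=1$. We apply Lemma~\ref{lem:scalar}(1) to $\btheta_j$, with $\bW$ and the other coordinates fixed, and use $\bbE_S=\bbE_S\bbE_{S+j}$. This yields the first sum and proves \eqref{eq:rec-L}.

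For polynomials in $t$, write $P\succeq P'$ if $P-P'$ has nonnegative coefficients. We claim that for every $\alpha$,
\begin{equation}\label{eq:w-derivative}
    \partial_{t_v}w_S(\alpha;t)\succeq\sum_{j\notin S}\alpha_{vj}\,t_j\,w_{S+j}(\alpha-vj;t)+\sum_{j\in S}\frac{\kappa_{vj}\alpha_{vj}}3\Big(t_j+\frac1{2D}\Big)w_S(\alpha-vj;t),
\end{equation}
where all sums are over $j$ with $\alpha_{vj}\ge1$. Let $g=g_S(\alpha)$. Since $v\in S$, the definition of $g_S$ gives
\[
    g_{S+j}(\alpha-vj)=g\quad(j\notin S),\qquad\quad g_S(\alpha-vj)=g-1\quad(j\in S).
\]
If $g<0$, both sides of \eqref{eq:w-derivative} vanish. If $g\ge0$, then $\deg_\alpha(v)=\sum_j\kappa_{vj}\alpha_{vj}$ gives
\[
    \partial_{t_v}w_S(\alpha;t)=\sum_j\kappa_{vj}\alpha_{vj}\Big(t_j+\frac g{2D}\Big)\cdot3^{-g}\prod_{i=1}^n\Big(t_i+\frac g{2D}\Big)^{\deg_{\alpha-vj}(i)}.
\]
We compare this with \eqref{eq:w-derivative} term by term. For $j\notin S$, the expression after the dot is exactly $w_{S+j}(\alpha-vj;t)$. For $j\in S$ and $g\ge1$, it is $\succeq\frac13w_S(\alpha-vj;t)$, and also $t_j+\frac g{2D}\succeq t_j+\frac1{2D}$. For $j\in S$ and $g=0$, we have $w_S(\alpha-vj;t)=0$. This proves the claim.

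Multiply \eqref{eq:w-derivative} by $\beta_\alpha(f)$ and sum over $\alpha$. By the second identity in \eqref{eq:beta},
\[
    \partial_{t_v}N_S(f;t)\succeq\sum_{j\notin S}t_j\,N_{S+j}(f_{vj};t)+\sum_{j\in S}\frac{\kappa_{vj}}3\Big(t_j+\frac1{2D}\Big)N_S(f_{vj};t).
\]
Now apply $\partial_t^k$, set $t=t^S$, and take $\bbE_S$. These operations preserve the inequality. For $j\in S$ we have $t^S_j=0$, and the product rule yields the second sum in \eqref{eq:rec-Q}. For $j\notin S$ we have $k_j=0$, $t_j^S=1$ and $t^S=t^{S+j}+\delta_j$. Taylor's formula in $t_j$ gives
\[
    (\partial_t^kN_{S+j})(f_{vj};t^S)=\sum_{\ell=0}^{2D}\frac1{\ell!}\,(\partial_t^{k+\ell\delta_j}N_{S+j})(f_{vj};t^{S+j}),
\]
which yields the first sum.
\end{proof}

\section{Bounding the derivatives via induction on the degree}

This section proves Lemma~\ref{lem:comparison}.

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
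If $k=0$, Jensen's inequality gives $L_S^0(f)^2\le\bbE_S[\beta_0(f)]\le Q_S^0(f)$, and $\Phi_S(0,d)\ge1$. If $|k|>2d$, then $L_S^k(f)=0$. These two cases cover $d=0$.

Let $d\ge1$, and assume the lemma for $d-1$, for all $S$ and $k$. It remains to treat an index of the form $k+\delta_v$, with $v\in S$ and $m:=|k|<2D$. Each $f_{vj}$ has degree at most $d-1$, so every $L$ on the right of \eqref{eq:rec-L} satisfies $|L|\le\sqrt{\Phi Q}$ with the corresponding indices. Insert these bounds, and apply Cauchy--Schwarz to the sums and to $\bbE_S$ so that the $Q$'s receive the coefficients they have in \eqref{eq:rec-Q}. This gives
\[
    L_S^{k+\delta_v}(f)^2\le(T_1+T_2)\,Q_S^{k+\delta_v}(f),
\]
where
\begin{align*}
    T_1&=\frac1n\sum_{j\notin S}\sum_{\ell=0}^{2D}\frac1{\ell!}\,\bbE_S\big[a_\ell(\btheta_j)^2\,\Phi_{S+j}(m+\ell,d-1)\big],\\
    T_2&=\frac3n\sum_{j\in S}\kappa_{vj}\Big(2D\,\btheta_j^2\,\Phi_S(m,d-1)+k_j\,\Phi_S(m-1,d-1)\Big).
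\end{align*}
By \eqref{eq:fresh},
\[
    T_1\le q^{m+1}+\zeta r^{m+1}\Lambda_S^{\,d-1}\Big(1+\frac2D\Big).
\]
Since $q\le r$ and $\zeta\le1\le\Lambda_S$, we have $\Phi_S(i,d-1)\le2r^i\Lambda_S^{\,d-1}$ for all $i\ge0$. Also $\kappa_{vj}\le2$ and $\sum_jk_j\le2D$. Hence
\[
    T_2\le\frac{24D}{nr}\,r^{m+1}\Lambda_S^{\,d-1}\Big(\frac1r+\sum_{j\in S}\btheta_j^2\Big)
    \le\zeta r^{m+1}\Lambda_S^{\,d-1}\cdot\frac1D\Big(1+s\sum_{j\in S}\btheta_j^2\Big),
\]
where we used $24D/(nr)=\zeta s/D$ and $s\le r$. Adding the two bounds gives
\[
    T_1+T_2\le q^{m+1}+\zeta r^{m+1}\Lambda_S^{\,d}=\Phi_S(m+1,d),
\]
which completes the induction.
\end{proof}

\appendix

\section{Preliminary results}

We collect the two standard facts used above.

\subsection{Hermite polynomials}

\begin{lem}\label{lem:parseval}
Let $G$ be a standard Gaussian vector in $\bbR^N$. Suppose that $\psi:\bbR^N\to\bbR$ is a polynomial, or that $N=1$ and $\psi$ is smooth with $\bbE[\psi^{(\ell)}(G)^2]<\infty$ for all $\ell\ge0$. Then
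\[
    \bbE[\psi(G)^2]=\sum_{\alpha\in\bbN_0^N}\frac1{\alpha!}\,\bbE[\partial^\alpha\psi(G)]^2 .
\]
\end{lem}
\begin{proof}
Let $\varphi$ be the standard normal density. The Hermite polynomials satisfy $(\mathrm{He}_\ell\,\varphi)'=-\mathrm{He}_{\ell+1}\,\varphi$, so repeated integration by parts gives $\bbE[\psi(G)\mathrm{He}_\alpha(G)]=\bbE[\partial^\alpha\psi(G)]$. There are no boundary terms, because each function $\psi^{(i)}\mathrm{He}_\ell\,\varphi$ is integrable and has an integrable derivative. The claim is now Parseval's identity in the orthonormal basis $(\mathrm{He}_\alpha/\sqrt{\alpha!})_\alpha$.
\end{proof}

\subsection{The Bayes AMP value}

For $u\ge0$ let $F(u)=\bbE\big[\bbE[\Theta\mid\sqrt u\,\Theta+Z]^2\big]$. We use two published results. The function $F$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$~\cite[Proposition~7]{GWSV11}. The derivative of $u\mapsto I(\Theta;\sqrt u\,\Theta+Z)$ is $\frac12(m_2-F(u))$~\cite[Theorem~1]{GSV05}. The following consequence is well known; see, e.g., the appendix of~\cite{Li26}.

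\begin{lem}\label{lem:fixed}
We have $q_\amp>0$ and $F(q_\amp)=q_\amp$. Equivalently, \eqref{eq:fixed} holds.
\end{lem}
\begin{proof}
By the results just quoted, $\Psi'(u)=\frac12(u-F(u))$. Jensen's inequality gives $0<\bbE[\Theta]^2\le F\le m_2$, so $\Psi'(0)<0\le\Psi'(m_2)$. Thus $\Psi'$ has a smallest zero $u_*$, which is positive. Since $\Psi'<0$ on $[0,u_*)$, we have $\Psi''(u_*)\ge0$, and \eqref{eq:qamp} gives $q_\amp=u_*$.
\end{proof}

\end{document}
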